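\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{inttheorem}[1]
{\par\medskip\noindent\textbf{Theorem #1.}\itshape\ }{\par\medskip}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fi}{\mathbf{F}}
\newcommand{\HP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}

\title{STRICT STRUCTURES \\ ON POLYNOMIAL FUNCTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}\small
\emph{One face, one voice, one habit, and two persons,}\\
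\emph{A natural perspective, that is and is not!}\\
Shakespeare, \emph{Twelfth Night}
\end{flushright}

\begin{abstract}\noindent
We determine when a finitely generated polynomial functor over a commutative ring admits a homogeneous strict polynomial structure of degree $n$, and we classify these structures. The criterion consists of a linear splitting condition and, over a Noetherian ring, a finite system of linear equations in bounded integers. Let $q$ be the least size of a residue field. The forgetful functor is full exactly when $n\leq q$. A finitely presented homogeneous functor is determined up to isomorphism by its underlying functor when $n\leq 2q+1$, and this bound is sharp. Over the integers the two bounds are $2$ and $5$.
\end{abstract}

\noindent
To be \emph{polynomial}, in the sense of Eilenberg \& MacLane \cite{EM}, is a property of a functor. To be \emph{strict polynomial}, in the sense of Friedlander \& Suslin \cite{FS}, is a structure upon it. This paper treats the resulting question: \emph{Does a given polynomial functor carry such a structure, and how many does it carry?}

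The question of existence was taken up by Xantcha \cite{PF}, over a binomial ring $\B$. His Polynomial Functor Theorem says that a numerical functor $F$ of degree $n$ can be made homogeneous of degree $n$ if and only if it is quasi-homogeneous and the action on $F(\B^n)$ of the image of the divided power map
$$\gamma_n\colon P_n(\B^{n\times n})\to\Gamma^n(\B^{n\times n})$$
extends to an action of the whole Schur algebra. An equivalent combinatorial statement is in \cite{Laby}. This leaves a non-linear extension problem, which we solve for finitely generated functors.

Let $\B$ be any commutative ring, and let $q\in\{2,3,\dots,\infty\}$ be the least cardinality of a residue field of $\B$. Write $\HP_n$ for the category of homogeneous functors of degree $n$, and $U$ for the forgetful functor to ordinary functors. Its left adjoint $L$, the \emph{strict envelope}, is given by an explicit formula. Our starting point is that every homogeneous structure on $F$ can be found inside $LF$:

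\begin{inttheorem}{\ref{T:split}}
For every $X\in\HP_n$, the counit $LUX\to X$ is a split epimorphism in $\HP_n$.
\end{inttheorem}

Let $\eta_F\colon F\to ULF$ be the unit and $C(F)$ its cokernel.

\begin{inttheorem}{\ref{T:PFT} (The Polynomial Functor Theorem)}
A finitely generated polynomial functor $F$ of degree at most $n$ admits a homogeneous structure of degree $n$ if and only if $\eta_F$ is a split monomorphism and $C(F)\cong U\Omega$ for some direct summand $\Omega$ of $LF$. In that case the homogeneous structures on $F$ are, up to isomorphism, the complements of these summands.
\end{inttheorem}

The first condition is linear. If $\B$ is Noetherian, then $C(F)$ takes finite values, and the second condition is a finite system of linear equations in bounded integers, whose solutions correspond bijectively to the structures (Corollary~\ref{C:Noeth}). For cubic functors over $\Z$, the first condition alone suffices (Example~\ref{X:first}).

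We also find the exact limits of the comparison. It is shown in \cite{PF} that $U$ is full for $n\leq 2$, but not for $n=3$ unless $2$ is invertible, and the general case is left open there.

\begin{inttheorem}{\ref{T:full}}
The functor $U$ is full on $\HP_n$ if and only if $n\leq q$. Over a binomial ring, this is also the exact range in which every quasi-homogeneous functor is homogeneous.
\end{inttheorem}

Uniqueness up to isomorphism lasts about twice as long. We compute $LUX$ for $n\leq 2q+1$ (Theorem~\ref{T:low}) and deduce:

\begin{inttheorem}{\ref{T:unique}}
If $n\leq 2q+1$, finitely presented $X,Y\in\HP_n$ with $UX\cong UY$ are isomorphic. For every $n\geq 2q+2$ there are finitely generated counterexamples, which are finitely presented if $\B$ is Noetherian or binomial.
\end{inttheorem}

Thus, on finitely generated functors over $\Z$, the forgetful functor is essentially injective precisely in degrees $n\leq 5$. A finiteness hypothesis is needed in general (Example~\ref{X:infinite}).

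Over finite fields, fullness for $n\leq q$ is known \cite[\S1]{FFSS}; for general linear groups see Benson \& Doty \cite{BD} and Krause \cite{Krause}, who also contrasts linear with multiplicative extensions to the Schur algebra. Djament \& Touz\'e \cite{DT} compute extensions between the underlying functors of strict polynomial functors over any finite field, by enlarging the field and using sums of Frobenius twists. When $\B$ is a finite field, Theorems \ref{T:split} and \ref{T:low} are close to the degree zero case of their result, and we claim no novelty for them there. Our proofs are independent of theirs and need no ground field. We have not found Theorems \ref{T:PFT} and \ref{T:unique} in the literature, even over fields.

\section{Homogeneous Functors}

Throughout, $\B$ is a non-zero commutative ring and $n\geq1$. A \textbf{functor} goes from finitely generated free $\B$-modules to $\B$-modules. It is \textbf{finitely generated}, \textbf{finitely presented} or \textbf{finite} if all its values are. It is \textbf{polynomial} of degree at most $d$ if its cross-effects of order greater than $d$ vanish. Each value $F(V)$ is then the sum of the images of $F(\B^d)$ under the maps $F(\alpha)$.

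A \textbf{homogeneous} functor $X$ of degree $n$ comes with $A$-linear maps
$$X(g)\colon A\otimes X(M)\to A\otimes X(N),\qquad g\in A\otimes\Hom(M,N),$$
for all commutative $\B$-algebras $A$. These respect base change, identities and composition, and satisfy $X(tg)=t^nX(g)$. Equivalently, there are linear maps $\Gamma^n\Hom(M,N)\to\Hom(X(M),X(N))$ respecting identities and composition. A natural transformation is \textbf{strict} if it commutes with all $X(g)$. We write $\Hom(X,Y)$ for the strict transformations and $\Nat(X,Y)$ for all of them.

Evaluation at $\B^n$ identifies $\HP_n$ with the category of modules over the Schur algebra $\Gamma^n(\B^{n\times n})$ \cite{SFB}, and the Yoneda Lemma gives
$$\Hom(\Gamma^n\Hom(M,-),X)=X(M).$$
Base change produces a homogeneous functor $X_A$ over $A$, with $X_A(A\otimes V)=A\otimes X(V)$.

We denote diagonal and sum maps by $\Delta$ and $\nabla$. For $V=M_1\oplus\dots\oplus M_k$ and indeterminates $t_i$, write $X(t_1\oplus\dots\oplus t_k)=\sum_\lambda t^\lambda\pi_\lambda$. The $\pi_\lambda$ are orthogonal idempotents, and they give the \textbf{weight decomposition}
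$$X(V)=\bigoplus_{|\lambda|=n}X^\lambda(M_1,\dots,M_k).$$
The summand $X^\lambda$ is homogeneous of degree $\lambda_i$ in $M_i$, and splitting some $M_i$ in two refines the decomposition. If $G$ is homogeneous of degree $a$, we call the summands $G^{(j,a-j)}$ with $0<j<a$ \textbf{mixed}. From $\nabla(s\oplus t)\Delta=s+t$ we obtain
\begin{equation}\label{E:binom}
G(\nabla)\,\pi_{(j,a-j)}\,G(\Delta)=\binom aj .
\end{equation}

A transformation $\theta\in\Nat(X,Y)$ has \textbf{components} $\theta^{\lambda,\mu}\colon X^\lambda\to Y^\mu$, natural in $M_1,\dots,M_k$. Applying the zero endomorphism of $M_i$ shows that
\begin{equation}\label{E:support}
\text{if $\theta^{\lambda,\mu}\neq0$, then $\lambda_i=0$ exactly when $\mu_i=0$.}
\end{equation}
A variable of weight zero may be omitted.

\begin{lemma}\label{L:weights}
The transformation $\theta$ is strict if and only if $\theta^{\lambda,\mu}=0$ whenever $\lambda\neq\mu$.
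\end{lemma}

\begin{proof}
The condition says that $\theta$ commutes with all maps $X(t_1\oplus\dots\oplus t_k)$, so it is necessary. If it holds, then $\theta$ commutes with
$$X\Big(\sum t_i\alpha_i\Big)=X(\nabla)\,X\Big(\bigoplus t_i\Big)X\Big(\bigoplus\alpha_i\Big)X(\Delta).$$
When the $\alpha_i$ form a basis of $\Hom(M,N)$, every $g$ is a specialisation of $\sum t_i\alpha_i$.
\end{proof}

Let $I$ be the identity functor. For a power $Q>1$ of a prime $p$, put
$$\fa_Q=(p)+(r^Q-r\mid r\in\B),\qquad \B_Q=\B/\fa_Q .$$
The residue fields of $\B_Q$ are those residue fields of $\B$ which embed in $\Fi_Q$. In particular $\B_Q=0$ for $Q<q$, while $\B_q\neq0$ if $q$ is finite. The \textbf{Frobenius twist} $I^{[Q]}$ is the functor $\B_Q\otimes-$, made homogeneous of degree $Q$ by letting $\sum t_i\otimes\alpha_i$ act as $\sum t_i^Q\otimes\alpha_i$. We put $I^{[1]}=I$.

\section{The Divided Power Map}

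Let $K(V)$ be the cokernel of the map $\B[V]\to\Gamma^n(V)$ given by $[v]\mapsto v^{[n]}$.

\begin{lemma}\label{L:K}
Every prime $\fp$ in the support of $K(V)$ satisfies $|\B/\fp|<n$. The functor $K$ vanishes if and only if $n\leq q$. Otherwise it is polynomial of degree at most $n-q+1$.
\end{lemma}

\begin{proof}
A linear form on $K(\B^s)$, with values in the fraction field of $\B/\fp$, is the same as a homogeneous polynomial $f(x_1,\dots,x_s)$ of degree $n$ over that field which vanishes on $(\B/\fp)^s$. Evaluation at the basis vectors shows that no $x_i^n$ occurs in $f$. All exponents are therefore less than $n$, and $f=0$ if $|\B/\fp|\geq n$. This proves the first claim, and shows that $K=0$ for $n\leq q$. For $n>q$, the polynomial $x^qy^{n-q}-xy^{n-1}$ shows that $K(\B^2)\neq0$.

The linear forms on the $s$'th cross-effect of $K$ at $(\B,\dots,\B)$ correspond to those $f$ whose monomials involve every variable. Their exponents are at most $n-s+1$, so $f=0$ when $n-s+1<q$.
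\end{proof}

\section{Strict versus Ordinary Transformations}

\begin{lemma}\label{L:additive}
Let $G$ and $H$ be homogeneous of degrees $a,b\geq1$, and let $\phi\colon G\to H$ be natural. Suppose that $\phi$ kills the mixed summands of $G$ and has no component in the mixed summands of $H$. Then $\phi$ is annihilated by $\binom aj$ for $0<j<a$, by $\binom bj$ for $0<j<b$, and by $r^a-r^b$ for $r\in\B$.
\end{lemma}

\begin{proof}
By \eqref{E:binom}, we have $\binom aj\phi=H(\nabla)\,\phi\,\pi_{(j,a-j)}\,G(\Delta)=0$, and dually for $b$. Also $r^a\phi=\phi\,G(r)=H(r)\,\phi=r^b\phi$.
\end{proof}

For a prime power $Q$ with $1<Q<n$, and $\theta\in\Nat(X,Y)$, we single out the component
$$\theta_Q\colon X^{(1,Q,m)}(M,N,P)\to Y^{(Q,1,m)}(M,N,P),\qquad m=n-Q-1.$$

\begin{lemma}\label{L:exchange}
Let $X,Y\in\HP_n$, and suppose that $\theta\in\Nat(X,Y)$ is not strict. Then $n>q$. If moreover $n\leq 2q+1$, then some $\theta_Q$ is non-zero.
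\end{lemma}

\begin{proof}
By Lemma~\ref{L:weights} and \eqref{E:support}, there is a non-zero component $\theta^{\lambda,\mu}$ with $\lambda\neq\mu$ and all entries positive. Choose one with as many variables as possible. Splitting a variable in two breaks it into components $\theta^{\lambda',\mu'}$ with $\lambda'\neq\mu'$. By maximality and \eqref{E:support}, those involving a mixed summand vanish. Hence Lemma~\ref{L:additive} applies in each variable.

Let $k$ be the residue field at a maximal ideal containing the annihilator of $\theta^{\lambda,\mu}$, and consider an index with $\lambda_i\neq\mu_i$. The vanishing of the binomial coefficients in $k$ shows that $k$ has prime characteristic $p$, and that $\lambda_i$ and $\mu_i$ are powers of $p$. Let $R>1$ be the ratio of the larger to the smaller. Since $r^{\lambda_i}=r^{\mu_i}$ on $k$, we have $r^R=r$ on $k$. Thus $R\geq|k|\geq q$.

Put
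$$u=\sum_{\lambda_i<\mu_i}\lambda_i,\qquad d=\sum_{\lambda_i>\mu_i}\mu_i .$$
Both are positive, because $|\lambda|=|\mu|$, and
$$n=|\lambda|\geq u+qd,\qquad n=|\mu|\geq qu+d .$$
In particular $n>q$.

Now let $n\leq2q+1$, and suppose $d\geq2$. The first inequality is then an equality, with $u=1$, $d=2$ and $n=2q+1$. So no index has $\lambda_i=\mu_i$, and $\lambda_i=q\mu_i$ whenever $\lambda_i>\mu_i$. It follows that $p$ divides $q$. The one remaining index has $\lambda_i=1$ and $\mu_i=n-2=2q-1$, which is not a power of $p$. This contradiction gives $d=1$, and $u=1$ by symmetry.

Consequently $\lambda$ and $\mu$ differ in exactly two places, where they read $(1,Q)$ and $(Q,1)$ for a power $Q$ of $p$. After reordering the variables and merging the others into one, we see that $\theta^{\lambda,\mu}$ is a component of $\theta_Q$.
\end{proof}

We refer to \cite{PF} for binomial rings and for numerical and quasi-homogeneous functors. They are used only in the second half of the next theorem, apart from comparisons with that paper.

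\begin{theorem}\label{T:full}
The following conditions are equivalent.
\begin{enumerate}
\item[\upshape A.] $n\leq q$.
\item[\upshape B.] The functor $U$ is full on $\HP_n$.
\item[\upshape C.] No functor carries two distinct homogeneous structures of degree $n$.
\end{enumerate}
If $\B$ is binomial, they are also equivalent to each of the following.
\begin{enumerate}
\item[\upshape D.] $(n-1)!$ is invertible in $\B$.
\item[\upshape E.] $\gamma_n\colon P_n(\B^{n\times n})\to\Gamma^n(\B^{n\times n})$ is an epimorphism of rings.
\item[\upshape F.] Every quasi-homogeneous functor of degree $n$ admits a homogeneous structure of degree $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{L:exchange} shows that A implies B, and B implies C by considering the identity. If $n>q$, the functor $\B_q\otimes I^{\otimes(n-q+1)}$ receives two distinct structures of degree $n$, by twisting either the first or the second factor. So C implies A.

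Let $\B$ be binomial. Then $r^p\equiv r$ modulo $p\B$ for every prime $p$, so $q$ is the least prime which is not invertible. Hence A and D are equivalent. By \cite{PF}, the functor $U$ corresponds to restriction along $\gamma_n$, and restriction along a ring homomorphism is full exactly when it is an epimorphism \cite[XI.1]{Stenstrom}. Hence B and E are equivalent.

Under A, the map $\gamma_n$ is onto by Lemma~\ref{L:K}, and F follows from the theorem of \cite{PF} quoted in the introduction. Finally let $n>q$. The subfunctor $G\subseteq\Gamma^n$ spanned by the elements $v^{[n]}$ is quasi-homogeneous, since $\Gamma^n$ is. If $G$ were homogeneous, the element $1^{[n]}\in G(\B)$ would yield a map $\Gamma^n\to G$ fixing every $v^{[n]}$. Then $K$ would be a direct summand of $\Gamma^n$. But $\Gamma^n$ has torsion-free values, whereas $K$ is non-zero and has torsion values by Lemma~\ref{L:K}.
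\end{proof}

\section{The Strict Envelope}

The \textbf{strict envelope} of a functor $F$ is the homogeneous functor
$$LF(V)=\Big(\bigoplus_{M}\Gamma^n\Hom(M,V)\otimes F(M)\Big)\Big/\big\langle\,\xi\circ\alpha^{[n]}\otimes x-\xi\otimes F(\alpha)x\,\big\rangle ,$$
where $M$ runs through the modules $\B^r$. By the Yoneda Lemma, $\Hom(LF,X)=\Nat(F,UX)$. The unit of this adjunction is
$$\eta_F\colon F\to ULF,\qquad x\mapsto 1^{[n]}\otimes x,$$
and $C(F)$ denotes its cokernel. For a numerical functor of degree $n$, the module $LF(\B^n)$ is the extension of scalars of $F(\B^n)$ along $\gamma_n$.

A retraction of $\eta_F$ amounts to a family of linear maps
$$\Gamma^n\Hom(M,N)\to\Hom(F(M),F(N)),\qquad \alpha^{[n]}\mapsto F(\alpha),$$
natural in $M$ and $N$. These requirements are linear equations. A homogeneous structure is such a family which is also multiplicative.

The next theorem says that $U$ is a \emph{separable} functor in the sense of \cite{NVV}. The passage from its first assertion to its second is the standard one \cite{Rafael}.

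\begin{theorem}\label{T:split}
There are linear maps $\epsilon\colon\Nat(X,Y)\to\Hom(X,Y)$, for $X,Y\in\HP_n$, such that $\epsilon(1)=1$ and $\epsilon(f\theta g)=f\epsilon(\theta)g$ whenever $f$ and $g$ are strict. The counit $\kappa\colon LUX\to X$ is a split epimorphism in $\HP_n$.
\end{theorem}

\begin{proof}
Take a prime $\ell\geq n$, and let $O=\B[z]/(1+z+\dots+z^{\ell-1})$. A residue field of $O$ either has characteristic $\ell$ or contains a primitive $\ell$'th root of unity. In both cases it has at least $n$ elements.

Index the summands of $V^\ell$ by $\Z/\ell$, and define $O$-linear maps
\begin{align*}
a&\colon O\otimes V\to O\otimes V^\ell, & a(v)&=(z^jv)_j,\\
b&\colon O\otimes V^\ell\to O\otimes V, & b\big((v_j)_j\big)&=\sum_j z^{-j}v_j .
\end{align*}
Then $ba=\ell$. For $\theta\in\Nat(X,Y)$, put
$$\tilde\theta_V=Y(b)\,(1\otimes\theta_{V^\ell})\,X(a)\colon O\otimes X(V)\to O\otimes Y(V).$$

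Write a given $h\in O\otimes\Hom(V,V')$ as $\sum_{i\in\Z/\ell}z^i\otimes h_i$. The circulant matrix
$$\hat h\colon V^\ell\to (V')^\ell,\qquad (\hat hv)_j=\sum_i h_iv_{i+j},$$
satisfies $\hat ha=ah$ and $b\hat h=hb$. It is defined over $\B$, so $\theta$ commutes with it. Therefore
$$Y(h)\,\tilde\theta=Y(b)\,Y(\hat h)\,\theta\,X(a)=Y(b)\,\theta\,X(\hat h)\,X(a)=\tilde\theta\,X(h).$$
Thus $\tilde\theta\colon X_O\to Y_O$ is natural over $O$. By Theorem~\ref{T:full}, applied to $O$, it is strict.

Expand $\tilde\theta$ in the $\B$-basis $1,z,\dots,z^{\ell-2}$ of $O$, and let $\epsilon_\ell(\theta)$ be the coefficient of $1$. It is natural and preserves weights, so it is strict by Lemma~\ref{L:weights}. By construction $\epsilon_\ell(f\theta g)=f\epsilon_\ell(\theta)g$ for strict $f,g$, and $\epsilon_\ell(1)=\ell^n$. Choose a second prime $\ell'\geq n$ and integers with $c\ell^n+c'(\ell')^n=1$. Then $\epsilon=c\epsilon_\ell+c'\epsilon_{\ell'}$ is as required.

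Finally, $\kappa$ is strict and $\kappa\eta_{UX}=1$. Hence $\kappa\,\epsilon(\eta_{UX})=\epsilon(1)=1$.
\end{proof}

\section{The Polynomial Functor Theorem}

Call a ring \textbf{locally finite} if its finitely generated subrings are finite. Call a functor, ordinary or homogeneous, \textbf{small} if it is finitely generated, polynomial, and annihilated by an ideal $\fb$ with $\B/\fb$ locally finite. Finite direct sums of small functors are small.

\begin{lemma}\label{L:cancel}
In the category of functors, and also in $\HP_n$, the following hold for small $E$ and $E'$.
\begin{enumerate}
\item[\upshape(a)] If $E\oplus X\cong E\oplus Y$, then $X\cong Y$.
\item[\upshape(b)] If $X$ is finitely generated and polynomial, and $X\oplus E\cong X\oplus E'$, then $E\cong E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Evans's cancellation argument \cite{Evans}. If $E$ has degree at most $d$, then $\End E$ embeds in $\End_\B E(\B^d)$, which is a quotient of a subring of a matrix ring over $\B/\fb$. So $\End E$ is locally finite. Finite rings have stable range one \cite{Bass}: if $xx'+w=1$, then $x+wy$ is a unit for some $y$. The same is therefore true of $\End E$.

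The given isomorphism provides a map $(f,g)\colon E\oplus X\to E$ with kernel isomorphic to $Y$ and with a section $(f',g')$. Since $ff'+gg'=1$, some $f+gg'y$ is a unit. The image of $(1,g'y)\colon E\to E\oplus X$ is then a complement both to this kernel and to $X$. Hence $X\cong Y$.

(b) Choose one ideal $\fb$ for $E$ and $E'$. Reduce modulo $\fb$, and cancel the small functor $X/\fb X$.
\end{proof}

\begin{lemma}\label{L:small}
Let $F$ be finitely generated and polynomial of degree at most $n$. Then $LF$ is finitely generated, and $C(F)$ is small. The latter vanishes if $n\leq q$, has degree at most $n-q+1$ otherwise, and is finite if $\B$ is Noetherian.
\end{lemma}

\begin{proof}
The functor $F$ is a quotient of a finite sum of copies of $\B[\Hom(\B^n,-)]$. The envelope of the latter is $\Gamma^n\Hom(\B^n,-)$, with the divided power map as unit. By right exactness, $LF$ is finitely generated, and $C(F)$ is a quotient of a finite sum of copies of $K(\Hom(\B^n,-))$. Lemma~\ref{L:K} gives the claims about vanishing and degree.

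The annihilator $\fb$ of $K(\B^{n\times n})$ kills $C(F)$, and every prime $\fp\supseteq\fb$ has $|\B/\fp|<n$. So $n!$ and all the elements $r^{n!+1}-r$ are nilpotent in $\B/\fb$. This ring is thus integral over a finite ring, and hence locally finite. If it is Noetherian, it is Artinian with finite residue fields, and hence finite.
\end{proof}

\begin{theorem}[The Polynomial Functor Theorem]\label{T:PFT}
Let $F$ be a finitely generated polynomial functor of degree at most $n$. It admits a homogeneous structure of degree $n$ if and only if
\begin{enumerate}
\item[\upshape(i)] $\eta_F$ is a split monomorphism, and
\item[\upshape(ii)] $C(F)\cong U\Omega$ for some direct summand $\Omega$ of $LF$ in $\HP_n$.
\end{enumerate}
When {\upshape(i)} holds, passage to a complement in $LF$ is a bijection from the isomorphism classes of such $\Omega$ to the isomorphism classes of $X\in\HP_n$ with $UX\cong F$.
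\end{theorem}

\begin{proof}
Suppose $F\cong UX$, and let $\Omega$ be the kernel of the counit $\kappa$. By Theorem~\ref{T:split}, we have $LF\cong X\oplus\Omega$. Since $\kappa\eta=1$, the unit splits, and its cokernel is isomorphic to $U\Omega$. So (i) and (ii) hold, and $X$ is a complement of a summand as in (ii).

Conversely, assume (i), and let $LF=X\oplus\Omega$ with $U\Omega\cong C(F)$. Then
$$UX\oplus C(F)\cong ULF\cong F\oplus C(F).$$
Lemmas \ref{L:small} and \ref{L:cancel}(a) give $UX\cong F$.

If $LF=X'\oplus\Omega'$ is a second such decomposition, then $\Omega$ and $\Omega'$ are small. By the two parts of Lemma~\ref{L:cancel}, we have $X\cong X'$ if and only if $\Omega\cong\Omega'$.
\end{proof}

Now let $\B$ be Noetherian. Then $LF$ is a Noetherian object, so we may write
$$LF=Z_0\oplus Z_1^{m_1}\oplus\dots\oplus Z_r^{m_r},$$
where $Z_0$ has no non-zero finite direct summand, and $Z_1,\dots,Z_r$ are finite, indecomposable and pairwise non-isomorphic. Decompose the finite functors
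$$UZ_i\cong\bigoplus_j T_j^{a_{ij}}\quad(i\geq1),\qquad C(F)\cong\bigoplus_j T_j^{c_j},$$
with the $T_j$ indecomposable and pairwise non-isomorphic.

\begin{corollary}\label{C:Noeth}
Let $\B$ be Noetherian, let $F$ be as in the theorem, and suppose that $\eta_F$ splits. Up to isomorphism, the homogeneous structures of degree $n$ on $F$ are the pairwise non-isomorphic functors $Z_0\oplus\bigoplus_{i\geq1} Z_i^{m_i-y_i}$, where $(y_i)$ runs through the integer solutions of
$$\sum_{i=1}^r y_ia_{ij}=c_j\quad\text{for all $j$},\qquad 0\leq y_i\leq m_i .$$
In particular there are finitely many. There is at most one unless $F$ has a non-zero finite direct summand of degree at most $n-q+1$.
\end{corollary}

\begin{proof}
A finite indecomposable polynomial functor has a local endomorphism ring, in either category. So if it is a summand of a finite direct sum, it is a summand of one of the terms. Cancelling one indecomposable at a time, we find that the finite summands of $LF$ are, up to isomorphism, the functors $\bigoplus Z_i^{y_i}$ with $0\leq y_i\leq m_i$. By the Krull--Schmidt theorem, the equations express condition (ii).

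If $y$ and $y'$ are solutions with $y_i<y_i'$, then $Z_i$ is a summand of the structure belonging to $y$, and $UZ_i$ is a summand of $C(F)$. Lemma~\ref{L:small} bounds its degree.
\end{proof}

\begin{remark}
Theorem~\ref{T:PFT} also holds for strict polynomial structures of degree at most $n$ which need not be homogeneous, with $L$ replaced by the sum of the envelopes of degrees $0,\dots,n$. Indeed, the counit splits degree by degree. The cokernel of $\B[V]\to\bigoplus_{d\leq n}\Gamma^d(V)$ is supported at primes with $|\B/\fp|\leq n$, by the argument of Lemma~\ref{L:K}, so $C(F)$ is again small. The proof of the theorem uses nothing more.
\end{remark}

\section{The Envelope in Low Degrees}

Let $X\in\HP_n$, let $Q$ be a prime power with $1<Q<n$, and put $m=n-Q-1$. Form the cokernel of the map
$$X(\nabla)\colon\bigoplus_{0<j<Q}X^{(1,j,Q-j,m)}(M,N,N,P)\to X^{(1,Q,m)}(M,N,P),$$
and tensor it with $\B_Q$. The result is linear in $M$. It is additive in $N$, as one sees by splitting the action of $\alpha+\beta=\nabla(\alpha\oplus\beta)\Delta$ according to weights. A scalar $r$ on $N$ acts as $r^Q=r$, so it is linear in $N$ too. It therefore has the form $M\otimes N\otimes D_QX(P)$, where $D_QX$, its value at $M=N=\B$, is homogeneous of degree $m$ and annihilated by $\fa_Q$. Denote the quotient map by
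$$\rho\colon X^{(1,Q,m)}(M,N,P)\to M\otimes N\otimes D_QX(P).$$

We define homogeneous functors of degree $n$ by
$$W_QX=I^{[Q]}\otimes I\otimes D_QX,\qquad WX=\bigoplus_Q W_QX,$$
and an ordinary natural transformation by
$$w_Q=\rho\,\pi_{(1,Q,m)}\,X(\Delta)\colon X(V)\to V\otimes V\otimes D_QX(V)=W_QX(V).$$
The variable of weight $1$ in $X$ has been given weight $Q$ in $W_QX$, and conversely.

\begin{theorem}\label{T:low}
Let $n\leq2q+1$ and $X,Y\in\HP_n$. Every $\theta\in\Nat(X,Y)$ has a unique expression
$$\theta=f+\sum_Q v_Qw_Q$$
with $f\colon X\to Y$ and $v_Q\colon W_QX\to Y$ strict. Consequently
$$LUX\cong X\oplus WX,\qquad C(UX)\cong UWX .$$
\end{theorem}

\begin{proof}
For a decomposition $V=\bigoplus V_i$, let $e_i$ denote the $i$'th unit weight.

\emph{Step 1: $\theta_Q$ factors uniquely through $\rho$.}
The source of $\theta_Q$ has degree $1$ in $M$. By \eqref{E:support}, Lemma~\ref{L:additive} applies in this variable. The greatest common divisor of the numbers $\binom Qj$ with $0<j<Q$ is the prime dividing $Q$, so $\fa_Q$ annihilates $\theta_Q$. The target has degree $1$ in $N$, so $\theta_Q$ kills the mixed summands in that variable, and by naturality their images under $\nabla$.

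\emph{Step 2: Strict maps $v\colon W_QX\to Y$ correspond bijectively to natural maps}
$$\bar v\colon M\otimes N\otimes D_QX(P)\to Y^{(Q,1,m)}(M,N,P).$$
Given $v$, let $\bar v$ be its restriction to this summand of $W_QX(M\oplus N\oplus P)$. By naturality, $v_V=Y(\nabla)\,\bar v_{V,V,V}$. Conversely, given $\bar v$, this formula defines a natural transformation which restricts to $\bar v$. We must show that it is strict. We may assume $\B_Q\neq0$, so that $Q\geq q$ and $m\leq q$. By Theorem~\ref{T:full} (trivially if $m=0$), the map $\bar v$ preserves weights in the variable $P$. Together with naturality in $M$ and $N$, this shows that $v$ sends $V_a\otimes V_b\otimes(D_QX)^\nu$ into weight $Qe_a+e_b+\nu$. So $v$ preserves weights.

\emph{Step 3: For strict $v$, the component $(vw_Q)_{Q'}$ is $\bar v\rho$ if $Q'=Q$, and zero otherwise.}
The map $\pi_{(1,Q,m)}X(\Delta)$ preserves weights, and $\rho$ kills the mixed summands in its second variable. Hence $w_Q$ sends a vector of weight $\lambda$ to a sum of terms in the summands $V_a\otimes V_b\otimes(D_QX)^\nu$ with $\lambda=e_a+Qe_b+\nu$. Such a term has weight $\lambda+(Q-1)(e_a-e_b)$ in $W_QX$.

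Take $V=M\oplus N\oplus P$. The component $(w_Q)_{Q'}$ shifts weights by $(Q'-1)(e_1-e_2)$. A contributing term must therefore have $Q'=Q$, $a=1$, $b=2$ and $\nu=(0,0,m)$. The sum of the three projections of $V$, composed with $\Delta$, is the identity of $V$, so naturality of $\rho$ gives $(w_Q)_Q=\rho$. Now compose with $v$.

\emph{Step 4: Conclusion.}
By Steps 1 and 2, there are unique strict $v_Q$ with $\bar v_Q\rho=\theta_Q$. By Step 3, they are the only strict maps for which $f=\theta-\sum v_Qw_Q$ has $f_Q=0$ for all $Q$. By Lemmas \ref{L:weights} and \ref{L:exchange}, this condition holds exactly when $f$ is strict. Thus $(1,(w_Q))\colon X\to X\oplus WX$ has the universal property of the unit.
\end{proof}

\begin{example}\label{X:first}
We work out the first degree in which $U$ is not full. Let $p$ be prime, $\B=\Z[1/(p-1)!]$ and $n=p+1$. \emph{A finitely generated polynomial functor $F$ of degree at most $n$ admits a homogeneous structure of degree $n$ if and only if $\eta_F$ splits and, for odd $p$, the functors $\Fi_p\otimes S^2$ and $\Fi_p\otimes\Lambda^2$ occur equally often as direct summands of $F$.} For $p=2$, this says that a finitely generated cubic functor over $\Z$ can be made homogeneous exactly when $\eta_F$ splits.

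To prove it, put $E=I^{[p]}\otimes I$ and $T=UE$. Only $Q=p$ contributes to $W$, and $m=0$, so $WX$ is always a sum of copies of $E$. We have $\Nat(E,E)=\Fi_p\oplus\Fi_p\sigma$, where the flip $\sigma$ is not strict. Hence $\End E=\Fi_p$. The functor $T$ is indecomposable for $p=2$, and is the sum of the two functors named above for odd $p$.

Suppose that $\eta_F$ splits, and write $LF=Z\oplus E^c$, where $Z$ has no summand $E$. All strict composites $E\to Z\to E$ then vanish. The map $w_p$ is a strict map followed by the flip. So by Theorem~\ref{T:low}, natural maps $E\to Z$ have the form $f+g\sigma$, and natural maps $Z\to E$ have the form $f'+\sigma g'$, with $f,g,f',g'$ strict. All their composites vanish, and $UZ$ has no non-zero summand in common with $T$. Each indecomposable summand of $T$ therefore occurs exactly $c$ times in $F\oplus C(F)\cong ULF$.

Moreover $C(F)$ is a summand of $C(ULF)\cong UWLF$, a sum of copies of $T$. So if $p=2$, or if the two multiplicities in $F$ agree, then $C(F)\cong T^a$ with $a\leq c$, and $\Omega=E^a$ satisfies (ii). Conversely, if $F\cong UX$, then $C(F)\cong UWX$ is a sum of copies of $T$, and the multiplicities agree.

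For odd $p$, the functor $\Fi_p\otimes\Lambda^2$ is a summand of $T$, so it satisfies (i), yet it has no homogeneous structure of degree $p+1$. Condition (ii) thus cannot be omitted from Theorem~\ref{T:PFT}.
\end{example}

\section{Uniqueness of Homogeneous Structures}

We first show that $X$ can be recovered from $X\oplus WX$ over a finite field. The proof uses the Heisenberg relation between tensoring and taking weight spaces, familiar for $Q=1$ from categorifications of Fock space (see \cite{HY}).

\begin{lemma}\label{L:Weyl}
Let $\B=k$ be a finite field, and let $X,Y\in\HP_n$ be finite. If $X\oplus WX\cong Y\oplus WY$, then $X\cong Y$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the rational vector space whose basis is the set of isomorphism classes of finite indecomposable homogeneous functors of all degrees. By the Krull--Schmidt theorem, a finite homogeneous functor is determined by its class in $\mathcal G$.

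Let $Q$ range over $1,|k|,|k|^2,\dots$; other prime powers do not contribute to $W$. Define additive functors, and hence operators on $\mathcal G$, by $x_QG=I^{[Q]}\otimes G$ and
$$d_QG(P)=\operatorname{Coker}\Big(\bigoplus_{0<j<Q}G^{(j,Q-j,*)}(k,k,P)\xrightarrow{\ G(\nabla)\ }G^{(Q,*)}(k,P)\Big),$$
where $*$ stands for the remaining degree. The $x_Q$ commute with one another. So do the $d_Q$, since $d_Qd_RG(P)$ is the quotient of $G^{(Q,R,*)}(k,k,P)$ by the images of the mixed summands in both variables. We claim that
\begin{equation}\label{E:Weyl}
d_Qx_R=x_Rd_Q+\delta_{QR}.
\end{equation}
The part of $(x_RG)(N\oplus P)$ of weight $Q$ in $N$ is
$$\big(I^{[R]}(P)\otimes G^{(Q,*)}(N,P)\big)\oplus\big(I^{[R]}(N)\otimes G^{(Q-R,*)}(N,P)\big).$$
The first term contributes $x_Rd_QG$. The second is zero if $Q<R$, and contributes $G$ if $Q=R$. If $Q>R$, it is the image under $\nabla$ of a mixed summand, in which the two tensor factors use different copies of $N$, and it contributes nothing. This proves \eqref{E:Weyl}.

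By \eqref{E:Weyl}, the operators $h_Q=x_Qd_Q$ preserve degree and commute, and
$$h_Q(h_Q-1)\cdots(h_Q-n)=x_Q^{n+1}d_Q^{n+1},$$
which vanishes in degree $n$. In that degree, the $h_Q$ with $Q\leq n$ are therefore simultaneously diagonalisable, with non-negative eigenvalues. Since $D_Q=d_1d_Q$, we have $W_Q=x_Qx_1d_1d_Q=h_1h_Q$ for $Q>1$. Hence
$$1+W=1+h_1\sum_{1<Q<n}h_Q$$
is diagonalisable with positive eigenvalues, and so is injective.
\end{proof}

\begin{theorem}\label{T:unique}
If $n\leq 2q+1$, finitely presented $X,Y\in\HP_n$ with $UX\cong UY$ are isomorphic. If $n\geq2q+2$, there are non-isomorphic finitely generated $X,Y\in\HP_n$ with $UX\cong UY$. They may be taken finitely presented if $\B$ is Noetherian or binomial.
\end{theorem}

\begin{proof}
Let $n\leq2q+1$. Applying $L$ to the given isomorphism and using Theorem~\ref{T:low}, we get
\begin{equation}\label{E:stable}
X\oplus WX\cong Y\oplus WY .
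\end{equation}
Fix $Q$, and let $k$ be a residue field of $\B_Q$. The constructions $D_Q$ and $W$ commute with base change. So \eqref{E:stable} and Lemma~\ref{L:Weyl} give $X_k\cong Y_k$, and hence $(D_QX)_k\cong(D_QY)_k$.

The ring $\B_Q$ satisfies $r^Q=r$. Its local rings are therefore its residue fields, and the principal open set of $r$ is that of the idempotent $r^{Q-1}$. The functors $D_QX$ and $D_QY$ correspond to finitely presented modules over a Schur algebra over $\B_Q$. An isomorphism between them at a maximal ideal thus extends to the neighbourhood given by some idempotent. Finitely many such neighbourhoods cover the spectrum, and they can be made disjoint. It follows that $D_QX\cong D_QY$.

Consequently $WX\cong WY$. Each $\B_Q$ is integral over a finite field, so $WX$ is small. Cancelling it from \eqref{E:stable} by Lemma~\ref{L:cancel}(a), we obtain $X\cong Y$.

Now let $n=2q+2+s$ with $s\geq0$. Taking the powers of $I^{[q]}$ over $\B_q$, put
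$$X=I^{\otimes s}\otimes S^2\otimes\Lambda^2(I^{[q]}),\qquad Y=I^{\otimes s}\otimes\Lambda^2\otimes S^2(I^{[q]}).$$
Both have underlying functor $\B_q\otimes I^{\otimes s}\otimes S^2\otimes\Lambda^2$, up to isomorphism. The largest weight in the first variable is $n-q$ for $X(\B\oplus\B)$ and $n-1$ for $Y(\B\oplus\B)$. So $X\not\cong Y$. These functors are finitely presented when $\fa_q$ is finitely generated. That is the case if $\B$ is Noetherian, and also if $\B$ is binomial, for then $\fa_q=q\B$.
\end{proof}

In \cite{PF}, essential injectivity is said to fail already in degree $3$, on account of two distinct module structures with the same restriction along $\gamma_3$. Those structures differ by an inner automorphism, so they are isomorphic. They show that condition C of Theorem~\ref{T:full} fails, and do not conflict with Theorem~\ref{T:unique}. Over $\Z$, the first non-isomorphic finitely generated structures on one functor appear in degree $6$, for instance on $\Fi_2\otimes S^2\otimes\Lambda^2$.

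\begin{example}\label{X:infinite}
Theorem~\ref{T:unique} fails without a finiteness hypothesis. Let $\B=\Z[1/30]$, so that $q=7$, and let $n=11$. Write $S_\lambda$ for the Schur functors over $\Fi_7$, which behave as in characteristic zero in degrees below $7$. Let $G$ be the sum of countably many copies of $S_{(3,1)}\oplus S_{(2,1,1)}$, and put
$$X=I^{[7]}\otimes G,\qquad Y=I^{[7]}\otimes(G\oplus S_{(2,2)}).$$
By Pieri's rule, $I\otimes S_{(2,2)}\cong S_{(3,2)}\oplus S_{(2,2,1)}$, and both terms occur infinitely often in $I\otimes G$. Hence $UX\cong UY$. But $X\not\cong Y$, because $X^{(7,4)}(\B,-)\cong G$, whereas $Y^{(7,4)}(\B,-)\cong G\oplus S_{(2,2)}$.
\end{example}

\end{document}
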